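\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\cb}{{\rm cb}}

\begin{document}
\title[Sharp characterizations of unital operator spaces]{Sharp stability and localization of the metric characterization of unital operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an operator space which satisfies the row and column conditions of Blecher and Neal to within $\ep$ has a unital embedding with completely bounded distortion $1+(\frac12+o(1))\,\ep\log_2(1/\ep)$. The logarithm and the constant $\frac12$ are optimal. We also determine which matrix level of these conditions is needed for a unital $k$-isometric embedding, and give a matrix norm formula for the distance to the spaces with a coisometry.
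\end{abstract}

\maketitle

\section{Introduction}

We prove sharp approximate and local forms of the metric characterization of unital operator spaces. Recall that an operator space $X$ with a distinguished element $u$ is {\em unital} if some complete isometry of $X$ into a space $B(H)$ sends $u$ to $I_H$. Put $u_n=I_n\otimes u\in M_n(X)$. Blecher and Neal \cite[Theorem 1.1]{BN} proved that $(X,u)$ is unital exactly when the row $[u_n\;\;x]$ and the corresponding column have norm $\sqrt2$, for every $n$ and every norm one $x\in M_n(X)$.

There are other criteria. In \cite{BN2} the same authors show that, for $\|u\|\le1$, one may use instead the inequality $\max_j\|u_n+i^jx\|\ge\sqrt{1+\|x\|}$. Huang and Ng \cite{HN} give a criterion in terms of unital complete contractions into matrix algebras. Goldbring and Lupini \cite[Section 2.2]{GL} observe that for spaces with the ${\rm MIN}_q$ structure the conditions of \cite{BN} need only be checked for $n=q$. These results all have exact hypotheses, and they either involve every matrix level or restrict the space. We ask what can be said of an arbitrary operator space if the conditions hold only approximately, or only at one level.

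Let $\|u\|=1$ and $0\le\ep<1$. The {\em row} and {\em column $\ep$-conditions at level $n$} are, respectively,
\begin{equation}\label{cond}
\|[u_n\;\;x]\|^2\ge2-\ep\qquad\text{and}\qquad
\left\|\begin{bmatrix}u_n\\x\end{bmatrix}\right\|^2\ge2-\ep,
\end{equation}
for all $x\in M_n(X)$ with $\|x\|=1$. The left sides never exceed $2$, so for $\ep=0$ these are the conditions of \cite{BN}. Here is our main result.

\begin{theorem}\label{main}
Let $0<\ep<\frac15$ and $\ell=\lceil\log_2(1/\ep)\rceil$. Suppose that a norm one element $u$ of an operator space $X$ satisfies {\rm (\ref{cond})} at every level. Then there are a Hilbert space $H$ and a linear map $T:X\to B(H)$ with $T(u)=I_H$ and
$$(1-5\ep)\,\|x\|\;\le\;\|T(x)\|\;\le\;(1-\ep)^{-\ell/2}\,\|x\|,\qquad x\in M_n(X),\ n\in\mathbb N.$$
\end{theorem}

Write $d(X,u)$ for the infimum of $\|T\|_\cb\|T^{-1}\|_\cb$ over all complete isomorphisms $T$ of $X$ onto subspaces of spaces $B(H)$ with $T(u)=I_H$. One might expect $d(X,u)=1+O(\ep)$ in the theorem. This is false, and even the leading constant in our estimate cannot be lowered.

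\begin{theorem}\label{sharp}
The supremum of $d(X,u)$, over all pairs satisfying {\rm (\ref{cond})} at every level, is
$$1+\tfrac12\,\ep\log_2(1/\ep)+O\bigl(\ep\log\log(1/\ep)\bigr)\qquad\text{as }\ep\to0.$$
The same is true of the supremum over three dimensional spaces.
\end{theorem}

Our method uses one matrix level at a time, and so it also strengthens the exact theorem.

\begin{theorem}\label{local}
Let $k\in\mathbb N$, and suppose that a norm one element $u$ of an operator space $X$ satisfies {\rm (\ref{cond})} with $\ep=0$ at the single level $n=2k$. Then there is a complete contraction $T:X\to B(H)$ with $T(u)=I_H$ which is isometric on $M_k(X)$. For every $k$, this fails if $2k$ is replaced by $2k-1$.
\end{theorem}

A direct sum over $k$ recovers the theorem of Blecher and Neal. The last assertion shows that no finite set of levels is enough in their theorem.

Finally, the logarithm disappears if the rows and columns are weighted. A {\em pair of weights} will be a pair $c,s$ of diagonal matrices in $M_n$ with nonnegative entries and $c^2+s^2=I_n$. Set
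$$\rho_r=\inf\|[c\,u_n\;\;s\,x]\|,\qquad
\rho_c=\inf\left\|\begin{bmatrix}u_n\,c\\x\,s\end{bmatrix}\right\|,$$
the infima being over all $n$, all pairs of weights, and all norm one $x\in M_n(X)$. Define $d_r(X,u)$ (resp.\ $d_c(X,u)$) like $d(X,u)$, but using maps $T:X\to B(E,F)$ for which $T(u)$ is a coisometry (resp.\ isometry).

\begin{theorem}\label{weights}
For every norm one element $u$ of an operator space $X$ we have $d_r(X,u)=1/\rho_r$ and $d_c(X,u)=1/\rho_c$. Moreover,
$$\max\{1/\rho_r,\,1/\rho_c\}\;\le\;d(X,u)\;\le\;1/(\rho_r\rho_c).$$
\end{theorem}

Section 2 contains the main tool. It enlarges a map on $X$ by new columns, in steps, so that the image of $u$ moves toward a coisometry. Each step halves the remaining defect and multiplies the completely bounded norm by at most $(1-\ep)^{-1/2}$. Theorems \ref{main} and \ref{sharp} are proved in Section 3, Theorem \ref{local} in Section 4, and Theorem \ref{weights} in Section 5.

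We next fix notation; see \cite{BLM,Pau} for background. Scalars are complex, and $E,F,G,H,L$ are Hilbert spaces. Linear maps are applied to matrices entrywise, and $a_n=I_n\otimes a$ for an operator $a$. If $R:X\to B(E,F)$ and $R':X\to B(G,F)$, then $[R\;\;R']$ is the map $x\mapsto[R(x)\;\;R'(x)]$ into $B(E\oplus G,F)$. Throughout, $\|u\|=1$ and
$$\theta=1-\ep,\qquad\sigma=2-\ep.$$
We use three standard facts.
\begin{itemize}
\item[(A)] If $Y\subset B(H)$ and $R:Y\to B(E,F)$ is completely contractive, then $R=V^*\pi(\cdot)W$ for a unital $*$-representation $\pi$ of $B(H)$ and contractions $V,W$ (Haagerup, Paulsen, Wittstock; see \cite[Theorems 8.2 and 8.4]{Pau}).
\item[(B)] If $\dim E,\dim F\le n$, then a map $Y\to B(E,F)$ which is contractive on $M_n(Y)$ is completely contractive (Smith; see \cite[Proposition 8.11]{Pau}).
\item[(C)] If $bb^*\le aa^*$, then $b=aj$ for a contraction $j$ (Douglas \cite{Do}).
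\end{itemize}

We know of no earlier estimate for $d(X,u)$ in terms of (\ref{cond}). The proof in \cite{BN} rests on the essential property of the ternary envelope, which concerns exact complete isometries; we use no envelopes. The stability theorems of Ricard and Roydor \cite{RR} treat a different question, in which two $C^*$-algebras are given at the outset. Nor can one work with the unital complete contractions of \cite{HN}. Indeed $u=(1,\sqrt{1-\ep})\in\ell^\infty_2$ satisfies (\ref{cond}), but if $\ep>0$ then every contraction taking $u$ to $I_H$ annihilates $(0,1)$, as one sees by composing with states.

\section{Completion of rows and columns}

In this section $X\subset B(H)$. We state the results for rows. The column versions follow on passing to $\{x^*:x\in X\}$, the element $u^*$, and the maps $x^*\mapsto R(x)^*$. Note that either condition in (\ref{cond}) passes from level $n$ to all lower levels, by padding $x$ with zeros.

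\begin{lemma}\label{D}
Let $D=(\sigma I-uu^*)^{-1/2}$. The row $\ep$-condition holds at level $n$ if and only if $\|x\|\le\|D_nx\|$ for all $x\in M_n(X)$.
\end{lemma}

\begin{proof}
We have $\|[u_n\;\;x]\|^2<\sigma$ iff $D_n^{-2}-xx^*$ is positive and invertible. Multiplying on both sides by $D_n$, this holds iff $\|D_nx\|<1$. Apply this to norm one $x$.
\end{proof}

The next lemma needs no hypothesis on $u$ other than $\|u\|=1$. Its use of defect operators is modelled on the familiar Halmos dilation.

\begin{lemma}\label{defect}
Let $\Phi:X\to B(L)$ be completely contractive, let $Z\in B(F,L)$ have norm at most $K$, and let $W\in B(E,L)$ be a contraction. Put $R=Z^*\Phi(\cdot)W$ and $r=R(u)$. If $b\in B(G,F)$ satisfies
\begin{equation}\label{room}
rr^*+bb^*\le K^2I-Z^*Z+Z^*\Phi(u)\Phi(u)^*Z,
\end{equation}
then there is a linear $R':X\to B(G,F)$ with $R'(u)=b$ and $\|[R\;\;R']\|_\cb\le K$.
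\end{lemma}

\begin{proof}
Choose a functional $\psi$ on $X$ with $\|\psi\|=\psi(u)=1$. Let $C=(K^2I-Z^*Z)^{1/2}$ and $W'=(I-WW^*)^{1/2}$, and set $R''(x)=[Z^*\Phi(x)W'\;\;\psi(x)C]$. Then
$$[R(x)\;\;R''(x)]=[Z^*\;\;C]
\begin{bmatrix}\Phi(x)&0\\0&\psi(x)I_F\end{bmatrix}
\begin{bmatrix}W&W'&0\\0&0&I_F\end{bmatrix}.$$
The first factor has norm at most $K$ and the last is a coisometry, so $\|[R\;\;R'']\|_\cb\le K$. The right side of (\ref{room}) equals $rr^*+R''(u)R''(u)^*$. Hence by (C) we have $b=R''(u)j$ for a contraction $j$. Take $R'=R''(\cdot)j$.
\end{proof}

\begin{lemma}\label{step}
Let $R:X\to B(E,F)$ be completely contractive, and let $r=R(u)$. Assume the row $\ep$-condition at all levels, or at one level $n\ge\max\{\dim E,\dim F\}$. If $b\in B(G,F)$ and
$$bb^*\le\tfrac12(\theta^{-1}I-rr^*),$$
then there is a linear $R':X\to B(G,F)$ with $R'(u)=b$ and $\|[R\;\;R']\|_\cb\le\theta^{-1/2}$.
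\end{lemma}

\begin{proof}
By Lemma \ref{D} and (B), the map $Dx\mapsto R(x)$ is completely contractive on $DX$. So by (A) we may write $R(x)=V^*\pi(Dx)W=Z^*\pi(x)W$, where $Z=\pi(D)V$ has norm at most $\theta^{-1/2}$. Put $y=Z^*\pi(u)$. Then $rr^*\le yy^*$, and
$$\sigma Z^*Z-yy^*=Z^*\pi(D^{-2})Z=V^*V\le I.$$
Since $\theta^{-1}-\sigma^{-1}=(\sigma\theta)^{-1}$ and $1<\sigma\le2$, it follows that
\begin{align*}
\theta^{-1}I-Z^*Z+yy^*&\ge(\theta^{-1}-\sigma^{-1})I+(1-\sigma^{-1})yy^*\\
&\ge rr^*+\sigma^{-1}(\theta^{-1}I-rr^*)\;\ge\;rr^*+bb^*.
\end{align*}
Now apply Lemma \ref{defect} with $\Phi=\pi|_X$ and $K=\theta^{-1/2}$.
\end{proof}

We iterate this, merging the new columns after each step so that the dimensions do not grow.

\begin{proposition}\label{iterate}
Let $R:X\to B(E,F)$ and $b\in B(G,F)$ satisfy $\|R\|_\cb\le K$ and $\|[R(u)\;\;b]\|\le K$. Assume the row $\ep$-condition at all levels, or at one level $n\ge\max\{\dim E+\dim G,\dim F\}$. If $N\in\mathbb N$, $t\ge0$, and
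$$t^2\le1-2^{-N}+(N-1)\ep,$$
then there is a linear $R':X\to B(G,F)$ with $R'(u)=tb$ and $\|[R\;\;R']\|_\cb\le K\theta^{-N/2}$.
\end{proposition}

\begin{proof}
We may take $K=1$. Let $r=R(u)$. Define $t_j\ge0$ by $t_0=0$ and $t_{j+1}^2=\frac12(t_j^2+\theta^{-j-1})$. Since $\theta^{-j}\ge1+j\ep$, induction gives
$$1-2^{-j}+(j-1)\ep\;\le\;t_j^2\;\le\;\theta^{-j}.$$
We construct maps $A^{(j)}:X\to B(G,F)$ with $A^{(j)}(u)=t_jb$ and $\|[R\;\;A^{(j)}]\|_\cb\le\theta^{-j/2}$. Then $R'=(t/t_N)A^{(N)}$ will do.

Start with $A^{(0)}=0$. Given $A^{(j)}$, define $\delta\ge0$ by $\delta^2=t_{j+1}^2-t_j^2=\frac12(\theta^{-j-1}-t_j^2)$. The inequality $\theta^{j+1}rr^*+bb^*\le I$ can be rewritten as
$$\theta^j\delta^2bb^*\le\tfrac12\bigl(\theta^{-1}I-\theta^j(rr^*+t_j^2bb^*)\bigr).$$
So Lemma \ref{step} applies to the complete contraction $\theta^{j/2}[R\;\;A^{(j)}]$ and the operator $\theta^{j/2}\delta b$. After rescaling, it gives a map $B$ with $B(u)=\delta b$ and $\|[R\;\;A^{(j)}\;\;B]\|_\cb\le\theta^{-(j+1)/2}$. Since $(t_j,\delta)/t_{j+1}$ is a unit vector, $A^{(j+1)}=(t_jA^{(j)}+\delta B)/t_{j+1}$ has the required properties.
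\end{proof}

\section{Almost unital spaces}

We will apply Proposition \ref{iterate} to the following compressions.

\begin{lemma}\label{start}
Assume the column $\ep$-condition at level $k$, and let $x\in M_k(X)$ have norm one. Then there are a complete contraction $R:X\to B(E,F)$ with $\dim F\le2k$, and a unit vector $\zeta\in E^k$ whose coordinates span $E$, such that
$$\|R(u_k)\zeta\|^2+\|R(x)\zeta\|^2\ge2-\ep.$$
\end{lemma}

\begin{proof}
Let $X\subset B(H)$. Some state of $M_k(B(H))$ is at least $2-\ep$ at $u_k^*u_k+x^*x$. By the GNS construction it has the form $\langle\pi(\cdot)\zeta,\zeta\rangle$, for a unital representation $\pi$ of $B(H)$ on a space $L$ and a unit vector $\zeta\in L^k$. Let $E$ be the span of the coordinates of $\zeta$, and let $F$ be the span of the coordinates of $\pi(u_k)\zeta$ and $\pi(x)\zeta$. Take $R=P_F\pi(\cdot)|_E$.
\end{proof}

Completing first the columns and then the rows would cost twice the constant that we want. Instead we take only a few column steps, then complete the rows, and finally discard the kernel of the resulting coisometry.

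\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be the least positive integer with $(N-1)2^N\ep\ge1$. Then $N\ge3$. Choose the integer $p\ge0$ with $2^p\le N-2<2^{p+1}$, and put $K=\theta^{-(N+p)/2}$. By minimality, $2^{N+p-1}\le(N-2)2^{N-1}<1/\ep$. Thus $N+p\le\ell$, and
$$K^{-2}\ge1-(N+p)\ep\ge1-(N+p)2^{1-N-p}\ge\tfrac14.$$
Also $N+p+1\le2^{p+1}+p+2\le2^{p+2}$. Therefore
\begin{equation}\label{K}
K^2-\theta=K^2(1-\theta^{N+p+1})\le4(N+p+1)\ep\le16\cdot2^p\ep.
\end{equation}
Fix $k$ and a norm one $x\in M_k(X)$. It suffices to find a map $T$ with $T(u)=I$, $\|T\|_\cb\le K$, and $\|T(x)\|\ge1-5\ep$, for we may then take the direct sum over all $k$ and $x$.

Take $R$ and $\zeta$ from Lemma \ref{start}, and let $r=R(u)$. The numbers $\alpha=\|r_k\zeta\|^2$ and $\beta=\|R(x)\zeta\|^2$ lie in $[\theta,1]$, and $\alpha\beta\ge\alpha+\beta-1\ge\theta$.

Apply the column version of Proposition \ref{iterate} with $p$ steps, $b=(I-r^*r)^{1/2}$, and $t^2=1-2^{-p}$. (If $p=0$, adjoin the zero map.) With $\tilde F=F\oplus E$, we obtain $\tilde R:X\to B(E,\tilde F)$ which has $R$ as its upper block, such that $\|\tilde R\|_\cb\le\theta^{-p/2}$, and such that $\tilde r=\tilde R(u)$ satisfies
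$$I-\tilde r^*\tilde r=2^{-p}(I-r^*r).$$
In particular $\tilde r$ is a contraction. Next apply Proposition \ref{iterate} to $\tilde R$, with $N$ steps and $b=(I-\tilde r\tilde r^*)^{1/2}$. Our choice of $N$ permits $t=1$. We obtain $S=[\tilde R\;\;R']:X\to B(E\oplus\tilde F,\tilde F)$ such that $\|S\|_\cb\le K$ and $v=S(u)$ is a coisometry. Define $T=S(\cdot)v^*$. Then $T(u)=I$ and $\|T\|_\cb\le K$.

Let $z=S(x)$, and let $Q$ be the projection $v_k^*v_k$, so that $\|T(x)\|=\|zQ\|$. Regard $\zeta$ as a vector in $(E\oplus\tilde F)^k$. Then $\|Q\zeta\|^2=\|\tilde r_k\zeta\|^2=1-2^{-p}(1-\alpha)$, whence
$$\|Q\zeta\|^2\ge\alpha,\qquad\|(I-Q)\zeta\|^2\le2^{-p}\ep.$$
Put $a=\|z\zeta\|$ and $\xi=z\zeta/a$; here $a\ge\sqrt\beta\ge\beta$. We have $z^*\xi=a\zeta+\eta$ with $\eta\perp\zeta$, and $\|\eta\|^2\le K^2-a^2\le K^2-\theta$. Now
$$\langle zQ\zeta,\xi\rangle=a\|Q\zeta\|^2-\langle(I-Q)\zeta,\eta\rangle.$$
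The first term is at least $\alpha\beta\ge\theta$, and the second has modulus at most $4\ep$ by (\ref{K}). Hence $\|T(x)\|\ge1-5\ep$.
\end{proof}

{\bf Remarks.} 1) The spaces $E\oplus\tilde F$ and $\tilde F$ have dimension at most $4k$. Thus (\ref{cond}) at the single level $4k$ already gives a map $T$ with $T(u)=I$ which satisfies the upper estimate of Theorem \ref{main} at all levels, and the lower estimate on $M_k(X)$.

2) The normalization of $u$ is harmless. Suppose that $u$ is a nonzero element of any norm, and that the left sides in (\ref{cond}) always lie within $\ep$ of $2$. Taking $x=u/\|u\|$ gives $|\,\|u\|^2-1|\le\ep$. So by the $C^*$-identity, $u/\|u\|$ satisfies (\ref{cond}) with $2\ep$ in place of $\ep$.

\medskip

Our lower bounds for the distortion come from weighted rows.

\begin{lemma}\label{lower}
If $c,s\in M_n$ is a pair of weights, and $x\in M_n(X)$ has $\|x\|\ge1$, then $d(X,u)\ge d_r(X,u)\ge\|[c\,u_n\;\;s\,x]\|^{-1}$.
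\end{lemma}

\begin{proof}
Let $T$ be a complete isomorphism onto its range with $v=T(u)$ a coisometry, and let $M=\|T^{-1}\|_\cb$. Then $M\ge1$, since $\|u\|=\|v\|=1$. The matrix $z=MT(x)$ has norm at least $1$. We claim that $\|[c\,v_n\;\;sz]\|\ge1$. If not, then $c^2+szz^*s\le(1-\delta)I$ for some $\delta>0$, that is, $szz^*s\le s^2-\delta I$. Then $s$ is invertible and $zz^*\le(1-\delta)I$, a contradiction. Hence
$$1\le\|[c\,v_n\;\;sz]\|\le M\,\|[c\,v_n\;\;sT(x)]\|\le M\|T\|_\cb\,\|[c\,u_n\;\;s\,x]\|,$$
which gives the second inequality. The first is clear.
\end{proof}

\begin{proposition}\label{example}
Let $m\ge5$ be an integer and let $0<\ep\le m^{-3}2^{-m}$. There is a three dimensional operator space $X$, with a norm one element $u$ satisfying {\rm (\ref{cond})} at every level, such that $d_r(X,u)\ge1+\frac12(m-4)\ep$.
\end{proposition}

\begin{proof}
For $k\ge0$ define $w_k$ by $1/w_k=\theta^{-1}+\sigma^{-k}/m$. Then $0<w_k<w_{k+1}<1$. Since $\sigma/w_{k+1}-1=1/w_k$, we also have $\sigma-w_{k+1}=w_{k+1}/w_k$. Let $X$ be the span of the elements $u,f,g$ of $\prod_{k\ge0}M_3$ for which the $k$th coordinate of $\alpha u+\beta f+\gamma g$ is
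\begin{equation}\label{block}
\begin{bmatrix}\alpha&0&\theta^{k/2}\beta\\0&\sqrt{w_k}\,\alpha&\sqrt{w_k}\,\gamma\\0&0&\alpha\end{bmatrix}.
\end{equation}
The same formula, with $\alpha,\beta,\gamma\in M_n$, describes a general $x\in M_n(X)$. Note that $u\ge0$ and $\|u\|=1$.

We first check (\ref{cond}). In a block matrix with the zero pattern of (\ref{block}), the sign of any one of the five other blocks can be changed by multiplying rows and columns by $\pm1$. By convexity, the norm does not decrease if these blocks are multiplied by scalars which are at least $1$. Let $D=(\sigma I-u^2)^{-1/2}$. Its $(k+1)$th coordinate is diagonal, with entries $\theta^{-1/2}$, $(w_k/w_{k+1})^{1/2}$, $\theta^{-1/2}$. So the $(k+1)$th coordinates of $D_nx$ and $xD_n$ both have the form
$$\begin{bmatrix}\theta^{-1/2}\alpha&0&\theta^{k/2}\beta\\0&\sqrt{w_k}\,\alpha&\tau\gamma\\0&0&\theta^{-1/2}\alpha\end{bmatrix},$$
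with $\tau=\sqrt{w_k}$ and $\tau=\sqrt{w_{k+1}/\theta}$ respectively. In both cases the norm is at least that of (\ref{block}). Thus $\|x\|\le\|D_nx\|$ and $\|x\|\le\|xD_n\|$, and (\ref{cond}) follows from Lemma \ref{D} and its column version.

Next we exhibit a short weighted row. Put
$$\kappa=(m-4)\ep,\quad\rho=\sqrt{1-\kappa},\quad s_0=m\sqrt\ep,\quad c_0=\sqrt{1-s_0^2},\quad\mu=1-\theta^m.$$
Note that $\kappa<s_0^2<1$. Define $\lambda_1,\lambda_2>0$ by $\lambda_1^2=\rho^2\theta$ and $\lambda_2^2=\mu(1-\kappa/s_0^2)$, and let
$$x=\begin{bmatrix}\lambda_1f&0\\\lambda_2g&0\end{bmatrix},\qquad
c=\begin{bmatrix}0&0\\0&c_0\end{bmatrix},\qquad
s=\begin{bmatrix}1&0\\0&s_0\end{bmatrix}.$$
We will show that $\|x\|\ge1$ and $\|[c\,u_2\;\;s\,x]\|\le\rho$. Lemma \ref{lower} then gives $d_r(X,u)\ge1/\rho\ge1+\kappa/2$.

We have $w_0\ge\theta(1-1/m)$ and $\mu\ge m\ep\,\theta^{m-1}$. Each of $1-\kappa/s_0^2$ and $\theta^m$ is at least $1-1/m$. Hence $\lambda_2^2w_0\ge m\ep(1-1/m)^3\ge(m-3)\ep$. Also $\lambda_1^2\ge1-(m-3)\ep$. Looking at the coordinate $k=0$, we get $\|x\|^2\ge\lambda_1^2+\lambda_2^2w_0\ge1$.

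After permuting rows and columns and deleting those which vanish, the $k$th coordinate of $[c\,u_2\;\;s\,x]$ becomes
$$c_0I_2\;\oplus\;\begin{bmatrix}0&\lambda_1\theta^{k/2}\\c_0\sqrt{w_k}&s_0\lambda_2\sqrt{w_k}\end{bmatrix}.$$
Here $c_0<\rho$. If $h$ is the last column of the second summand, then that summand has norm at most $\rho$ iff $hh^*\le{\rm diag}(\rho^2,\rho^2-c_0^2w_k)$, that is, iff
\begin{equation}\label{goal}
\theta^{k+1}+\frac{\mu(s_0^2-\kappa)}{\rho^2/w_k-c_0^2}\le1.
\end{equation}
Now $1/w_k\ge1+2^{-k}/m$, and $s_0^2-\kappa\le\rho^2s_0^2\le\rho^22^{-m}/m$. Therefore
$$\rho^2/w_k-c_0^2\;\ge\;s_0^2-\kappa+\rho^22^{-k}/m\;\ge\;(s_0^2-\kappa)(1+2^{m-k}).$$
So the fraction in (\ref{goal}) is at most $\mu/(1+2^{m-k})$. If $k+1\ge m$, then $1-\theta^{k+1}\ge\mu$, and (\ref{goal}) holds. If $k+1<m$, then the concavity of $t\mapsto1-\theta^t$ gives
$$1-\theta^{k+1}\ge\frac{k+1}m\,\mu\ge\frac\mu{m-k}\ge\frac\mu{1+2^{m-k}},$$
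and (\ref{goal}) holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\Lambda=\log_2(1/\ep)$. Theorem \ref{main} gives
$$d(X,u)\le\theta^{-\ell/2}(1-5\ep)^{-1}=1+\tfrac12\ep\Lambda+O(\ep).$$
For small $\ep$, the integer $m=\lfloor\Lambda-3\log_2\Lambda\rfloor$ satisfies $m\ge5$ and $m^32^m\le1/\ep$. Proposition \ref{example} then supplies a three dimensional space with
$$d(X,u)\ge1+\tfrac12\ep(\Lambda-3\log_2\Lambda-5).$$
Together these estimates prove both assertions.
\end{proof}

\section{A single matrix level}

In this section $\ep=0$. The example in the following proof is a rectangular variant of Lehner's ${\rm MIN}_q$ construction (see \cite[Section 2.1]{GL}), and we test it with the triangular matrices of \cite{BN2}. By \cite[Lemma 2.3]{BN2}, if $z$ is a Hilbert space operator of norm one then
\begin{equation}\label{golden}
\left\|\begin{bmatrix}I&z\\0&I\end{bmatrix}\right\|=\varphi,\qquad\text{where }\varphi=\frac{1+\sqrt5}2.
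\end{equation}

\begin{proof}[Proof of Theorem \ref{local}]
Fix a norm one $x\in M_k(X)$, take $R$ and $\zeta$ from Lemma \ref{start}, and let $r=R(u)$. Then $\|r_k\zeta\|=\|R(x)\zeta\|=1$. So the positive operator $I-r^*r$ annihilates every coordinate of $\zeta$, which means that $r$ is an isometry. Let $G=F\ominus rE$, and let $b:G\to F$ be the inclusion. Then $v=[r\;\;b]$ is unitary, and $\dim E+\dim G=\dim F\le2k$.

For each $N$, Proposition \ref{iterate} gives a complete contraction $[R\;\;R']$ with $R'(u)=(1-2^{-N})^{1/2}b$. These maps take values in a fixed finite dimensional space, so they have a pointwise cluster point $S$. It is a complete contraction with $S(u)=v$ and $\|S(x)\|\ge\|R(x)\|=1$. Thus $S(\cdot)v^*$ is a complete contraction which takes $u$ to $I_F$ and preserves the norm of $x$. The direct sum over all such $x$ is the desired map $T$.

For the last assertion, let $X$ be the vector space $M_{2k}$, with $u$ the identity matrix, and with the matrix norms
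$$\|y\|_X=\sup_P\,\max\{\|P_ny\|,\|yP_n\|\},\qquad y\in M_n(M_{2k}).$$
Here $P$ runs over the projections of rank $2k-1$ in $M_{2k}$, and unlabelled norms are the usual ones. These norms come from the embedding $y\mapsto\bigoplus_P(Py\oplus yP)$, so $X$ is an operator space. A matrix $y$ over $M_{2k}$ with at most $2k-1$ columns attains its usual norm at a vector whose coordinates all lie in the range of some $P$. Hence $\|y\|_X=\|y\|$. The same holds if $y$ has at most $2k-1$ rows. It follows that $(X,u)$ satisfies (\ref{cond}) with $\ep=0$ at level $2k-1$.

Let $x=\frac1k[e_{i,k+j}]_{i,j=1}^k\in M_k(X)$, where the $e_{ij}$ are the matrix units of $M_{2k}$. Then $x$ is the rank one operator $\langle\cdot,\omega'\rangle\omega$, for the unit vectors
$$\omega=k^{-1/2}(e_1,\dots,e_k),\qquad\omega'=k^{-1/2}(e_{k+1},\dots,e_{2k}).$$
As $k\le2k-1$, we have $\|x\|_X=1$. The operator $y=\begin{bmatrix}u_k&x\\0&u_k\end{bmatrix}$ acts as $\begin{bmatrix}1&1\\0&1\end{bmatrix}$ on the span of $(\omega,0)$ and $(0,\omega')$, and as the identity on the orthogonal complement. So $y$ and $y^*$ attain their usual norm $\varphi$ only at vectors $(\alpha\omega,\beta\omega')$ with $\alpha\beta\ne0$. The coordinates of such a vector span $\mathbb C^{2k}$. Therefore $\|yP_{2k}\|<\varphi$ and $\|P_{2k}y\|<\varphi$ for every $P$, and by compactness $\|y\|_X<\varphi$. If $T$ were a complete contraction on $X$ with $T(u)=I$ and $\|T(x)\|=1$, then (\ref{golden}) would give $\varphi=\|T(y)\|\le\|y\|_X$, which is impossible.
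\end{proof}

\section{Weighted rows and columns}

We now drop the hypothesis (\ref{cond}). For a pair of weights, either $\|c\|\ge2^{-1/2}$ or $s\ge2^{-1/2}I$. Hence $\rho_r$ and $\rho_c$ always lie in $[2^{-1/2},1]$. With weights, a row can be completed in one step. The passage below from a separating state to a compression is of the kind used by Effros and Ruan in \cite{ER}.

\begin{proposition}\label{onego}
Let $R:X\to B(E,F)$ be completely contractive, and let $b\in B(G,F)$ satisfy $\|[R(u)\;\;b]\|\le1$. Then there is a linear $R':X\to B(G,F)$ with $R'(u)=b$ and $\|[R\;\;R']\|_\cb\le1/\rho_r$.
\end{proposition}

\begin{proof}
Let $X\subset B(H)$ and $\rho=\rho_r$. Fix a norm one $x\in M_n(X)$. For positive $g\in M_n$ put
$$h(g)=xx^*-\rho^2I+g\otimes(uu^*-\rho^2I_H)\in M_n(B(H)).$$
Choose a unitary $U\in M_n$ with $g'=UgU^*$ diagonal. Then $s=(I+g')^{-1/2}$ and $c=(g')^{1/2}s$ form a pair of weights, and
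$$sU\,h(g)\,U^*s=yy^*-\rho^2I,\qquad\text{where }y=[c\,u_n\;\;s\,Ux].$$
Since $\|y\|\ge\rho$, the operator $h(g)$ is not both negative and invertible. The $h(g)$ form a convex set, and the negative invertible elements form an open convex cone in the selfadjoint part of $M_n(B(H))$. By the Hahn--Banach theorem there is a state $\phi$ with $\phi(h(g))\ge0$ for all $g\ge0$. Taking $g=0$, and then large multiples of a given $g$, we obtain
$$\phi(xx^*)\ge\rho^2,\qquad\phi\bigl(g\otimes(uu^*-\rho^2I_H)\bigr)\ge0\quad(g\ge0).$$
Write $\phi=\langle\pi(\cdot)\xi,\xi\rangle$ as in Lemma \ref{start}, and let $P$ be the projection onto the span of the coordinates $\xi_j$ of $\xi$. The first inequality gives $\|P_n\pi(x)\|\ge\rho$. The second, with $g=[\bar\lambda_i\lambda_j]$, says that $\|\pi(u)^*\eta\|\ge\rho\|\eta\|$ for $\eta=\sum_j\lambda_j\xi_j$. That is, $P\pi(uu^*)P\ge\rho^2P$.

Take the direct sum over all $n$ and $x$, keeping the letters $\pi$ and $P$. The complete contraction $J=P\pi(\cdot)$ on $X$ then satisfies $J(u)J(u)^*\ge\rho^2P$, and $\|J(x)\|\ge\rho\|x\|$ for every matrix $x$ over $X$. Thus $J(x)\mapsto\rho R(x)$ is completely contractive, and by (A) we may write $\rho R=V^*\pi'(J(\cdot))W$. Put $\Phi=\pi'\circ J$ and $Z=\rho^{-1}\pi'(P)V$. Then $R=Z^*\Phi(\cdot)W$ and $\|Z\|\le\rho^{-1}$, and
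$$\rho^{-2}I-Z^*Z+Z^*\Phi(u)\Phi(u)^*Z\;\ge\;\rho^{-2}I-(1-\rho^2)Z^*Z\;\ge\;I.$$
So Lemma \ref{defect} applies with $K=1/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
The lower bounds are Lemma \ref{lower} and its column version. Let $X\subset B(H)$. Apply Proposition \ref{onego} to the inclusion map, with $b=(I-uu^*)^{1/2}$. The resulting map takes $u$ to a coisometry, has completely bounded norm at most $1/\rho_r$, and does not decrease any matrix norm. Thus $d_r(X,u)=1/\rho_r$.

By symmetry there is a map $R:X\to B(H,H\oplus H)$, with the inclusion as its upper block, such that $R(u)$ is an isometry and $\|R\|_\cb\le1/\rho_c$. So $d_c(X,u)=1/\rho_c$. Let $b$ be the inclusion into $H\oplus H$ of the orthogonal complement of the range of $R(u)$. Apply Proposition \ref{onego} to $\rho_cR$ and $\rho_cb$, and divide by $\rho_c$. This gives $S=[R\;\;R']$ with $v=S(u)$ unitary and $\|S\|_\cb\le1/(\rho_r\rho_c)$. The inclusion map is a corner of $S$, so $S$ does not decrease any matrix norm. The map $S(\cdot)v^*$ now shows that $d(X,u)\le1/(\rho_r\rho_c)$.
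\end{proof}

{\bf Closing remark.} We have not determined the second order term in Theorem \ref{sharp}. The proof places it between $-\frac32\ep\log_2\log_2(1/\ep)-O(\ep)$ and $O(\ep)$.

\end{document}
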